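\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}(\R)}
\newcommand{\sk}{\vskip 3mm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}

\title[Sharp convergence to equilibrium for a degenerate parabolic equation]{Convergence to equilibrium and sharp Wasserstein rates for a scalar quasilinear parabolic equation with arbitrary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider the quasilinear parabolic equation which governs the cumulative distribution function of rank-based interacting diffusions in the mean-field limit. Its coefficients are merely continuous, and the diffusion may vanish on any closed set. For every finite $p \geq 1$, we prove that a solution converges to equilibrium in the Wasserstein distance $W_p$ if and only if it starts at a finite $W_p$ distance from some stationary solution. This removes the ellipticity, regularity and moment assumptions from a theorem of Jourdain and Reygner, and reaches its endpoint. We then determine the speed of convergence, with no smallness condition. Under the Lax condition, it is exponential exactly when the initial distribution has an exponential moment, and for initial tails no heavier than those of the equilibrium, the optimal exponent is the best constant in a Hardy inequality. When the flux vanishes like a power at the endpoints, we obtain matching upper and lower algebraic bounds. The proofs rely on a deterministic particle system.
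\end{abstract}

\maketitle

\section*{Introduction}

Throughout the article, $a : [0,1] \to [0,+\infty)$ and $b : [0,1] \to \R$ are continuous, and $A$, $B$ are their antiderivatives vanishing at $0$. Given a cumulative distribution function $F_0$ on $\R$, we study the long time behaviour of the solution to
\begin{equation}\label{eq:PDE}
  \partial_t F_t(x) = \frac{1}{2}\partial_x^2 \big(A(F_t(x))\big) - \partial_x \big(B(F_t(x))\big), \qquad t>0, \quad x \in \R.
\end{equation}
This equation covers viscous and inviscid conservation laws as well as the porous medium equation. It also describes large systems of diffusion processes in which the particle of relative rank $u$ has drift $b(u)$ and variance $a(u)$, see~\cite{jr,reygner}.

Since $a$ may vanish, we work with entropy solutions in the sense of Carrillo~\cite{carrillo}. An {\em entropy solution} is a function $F \in C([0,+\infty),\Lloc)$, with values in $[0,1]$ and initial value $F_0$, such that $\partial_x A(F) \in L^2_{\mathrm{loc}}([0,+\infty)\times\R)$ and, for all $v \in [0,1]$,
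\begin{equation}\label{eq:entropy}
  \partial_t (F\wedge v) \geq \frac12 \partial_x^2 A(F\wedge v) - \partial_x B(F \wedge v)
\end{equation}
in the sense of distributions, with equality for $v=1$. As $(F-v)^- = v - F\wedge v$ and $(F-v)^+ = F - F\wedge v$, these are the usual inequalities for the entropies $(F-v)^{\pm}$. When $A$ and $B$ are Lipschitz continuous and $A$ is nondecreasing, a bounded entropy solution is determined by its initial condition: see Maliki and Tour\'e~\cite{mt}, or Endal and Jakobsen~\cite[Definition~2.1 and Section~3]{ej}. If $A$ is increasing and $F_0$ has a finite first order moment, the entropy solution is the `probabilistic solution' of~\cite{jr} (Remark~\ref{rk:prob}). We simply call it the {\em solution}, and say that it is {\em stationary} if it does not depend on time.

We write $X_t(u) := \inf\{x : F_t(x) > u\}$ for the quantile function of $F_t$. For $p \in [1,+\infty]$, the Wasserstein distance $W_p(F,G) \in [0,+\infty]$ is the $L^p(0,1)$ distance between the quantile functions of $F$ and $G$. It can be finite even if $F$ and $G$ have no finite moment. When $B(1)=0$ and $B>0$ on $(0,1)$, which is the condition (E1) below, the quantile functions of the stationary solutions are obtained by adding a constant to
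\begin{equation}\label{eq:Psi}
  \Psi(u) := \int_{1/2}^u \frac{a(v)}{2B(v)}\dd v.
\end{equation}

\sk
Our starting point is the main theorem of Jourdain and Reygner~\cite[Theorem~3.6]{jr}. They assume (E1), that $a$ is positive on $[0,1]$, that $a''$ and $b'$ exist and are H\"older continuous, that $\Psi$ and $X_0$ are integrable, and that $X_0-\Psi \in L^p$ for some $p \geq 2$. They conclude that $W_q(F_t,F_\infty) \to 0$ for all $q<p$, where $F_\infty$ is the stationary solution with the same expectation as $F_0$. Their proof gives no rate. They recover an exponential rate from the work of Jourdain and Malrieu~\cite{jm} when $a$ is constant and $F_0$ is close to $F_\infty$. Baker and Smyth~\cite{bs} recently pointed out that a general rate is still missing.

As $W_1$ is the $L^1(\R)$ distance between cumulative distribution functions, the question also belongs to the stability theory of shock profiles, initiated by Il'in and Ole\u{\i}nik~\cite{io}. Convergence in $L^1$ was proved by Osher and Ralston~\cite{or} and Freist\"uhler and Serre~\cite{fs}, and by Gasnikov~\cite{gas09} for a nondegenerate nonlinear viscosity; see the reviews~\cite[Section~4]{bmppr} and~\cite{reygner}. For a linear viscosity and a smooth flux, rates of decay of perturbations in weighted spaces go back to Sattinger~\cite{sattinger}. Matsumura and Nishihara~\cite{mn} included degenerate shocks, and Nishihara and Zhao~\cite{nz} treated large perturbations. These works allow initial conditions which are not monotonic, and we do not. In return, we cover all continuous coefficients and all finite Wasserstein orders, and our rates come with matching lower bounds.

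\sk
In Section~\ref{s:approx}, we approximate the quantile function by a deterministic particle system. This system is the gradient flow of a convex function, which provides a bound on its speed. That bound replaces the formula for the derivative of the Wasserstein distance, for which ellipticity and regularity are needed in~\cite{jr}.

Section~\ref{s:conv} contains the main result, Theorem~\ref{theo:equi}. With no further assumption on $a$, $b$ or $F_0$, and for all $p \in [1,+\infty)$, {\em the solution converges in $W_p$ to a stationary solution if and only if $F_0$ is at a finite $W_p$ distance from some stationary solution}. Otherwise $W_p(F_t,F_0) \to +\infty$. The statement is false for $p=+\infty$. We also show that under (E1), every solution converges weakly to equilibrium once it is centred at its median.

Section~\ref{s:rate} deals with rates under (E1). When $b(0)>0>b(1)$, Theorem~\ref{theo:exp} identifies the optimal exponential rate for a class of initial conditions which contains all the compactly supported ones. Corollary~\ref{cor:two} then bounds $W_q(F_t,F_\infty)$ from both sides for general initial conditions. Finally, Theorem~\ref{theo:alg} allows $b$ to vanish at the endpoints and gives the exact order of decay of $W_q$ on the balls of $W_p$. For instance, if $a$ is positive and $B$ is comparable to $(u(1-u))^k$, this order is
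\begin{equation*}
  t^{-(1/q-1/p)/\kappa}, \qquad \kappa = \max\{k-1+1/p,\ 2k-2\}, \qquad 1 \leq q \leq p < +\infty.
\end{equation*}
Thus the restriction $q<p$ of~\cite{jr} is not needed for convergence, but it is needed for the convergence to be uniform. We do not address rates when $B$ vanishes inside $(0,1)$.

\subsection*{Notations} We set $h(u) := u(1-u)$. The norm of $L^p(0,1)$ is $\|\cdot\|_p$, the scalar product of $L^2(0,1)$ is $\langle\cdot,\cdot\rangle$, and integrals with no specified domain are taken over $(0,1)$. The constants $c, C>0$ may change from line to line, and never depend on $n$ or $t$.

The set $\Q$ of nondecreasing right-continuous functions $(0,1) \to \R$ is endowed with the distance $\int |X-\tilde X|\wedge 1$. Convergence in $\Q$ is equivalent to convergence at the continuity points of the limit, and to weak convergence of the associated distributions. By Helly's theorem, a subset of $\Q$ is relatively compact if and only if it is bounded in $L^1_{\mathrm{loc}}(0,1)$.

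For $n \geq 2$, let $u_j := j/n$. A vector $x \in \R^n$ is identified with the function equal to $x_i$ on $[u_{i-1},u_i)$, and $D_n := \{x \in \R^n : x_1 < \cdots < x_n\}$. For $V = (V_0, \ldots, V_n)$, we define $\nabla V \in \R^n$ by $(\nabla V)_i := n(V_i-V_{i-1})$, and $\Delta V_j := n^2(V_{j+1}-2V_j+V_{j-1})$ for $0<j<n$. These operators act on a function $f$ on $[0,1]$ through its values $f_j := f(u_j)$. If $V_0=V_n=0$, then
\begin{equation}\label{eq:abel}
  \langle \nabla V, x\rangle = -\sum_{j=1}^{n-1} V_j (x_{j+1}-x_j).
\end{equation}

\subsection*{Assumptions} None of the following conditions is in force unless it is mentioned. The first one is the equilibrium condition of~\cite{jr}.
\begin{itemize}
  \item[(E1)] $B(1)=0$ and $B>0$ on $(0,1)$.
\end{itemize}
Under (E1), we set $\rho := a/(2B^2)$ on $(0,1)$. The rates depend on the behaviour of the coefficients at the endpoints, through the Lax condition (L) or the power condition (P).
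\begin{itemize}
  \item[(L)] (E1) holds and $b(0)>0>b(1)$. Equivalently, $B(1)=0$ and $B \geq \beta h$ for some $\beta>0$.
  \item[(P)] (E1) holds, and $k \geq 1$, $\ell \geq 0$ are such that $B \geq c h^k$ and $\rho \leq C h^{-\ell-2}$.
\end{itemize}
In (P), one may always take $\ell=2k-2$, and smaller values may be available if $a$ vanishes at the endpoints. The condition (L) is (P) with $k=1$ and $\ell=0$.

\section{Deterministic approximation of the solution}\label{s:approx}

\subsection{The particle system} Formally, the quantile function solves $\partial_t X = \partial_u(B - a/(2\partial_u X))$, see~\cite[Lemma~2.2]{jr}. We discretize this equation in the variable $u$. Lagrangian schemes of this kind are due to Russo~\cite{russo} and Gosse and Toscani~\cite{gt}. For the Hilbertian point of view on inviscid conservation laws, we refer to Brenier~\cite{brenier} and to Bonaschi, Carrillo, Di Francesco and Peletier~\cite{bcdp}.

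Let $\bar a := \|a\|_\infty+1$. An array $(a^n_j)_{0<j<n}$ is called {\em admissible} if $0<a^n_j \leq \bar a$ and $a^n_j - a(u_j) \to 0$ when $n \to +\infty$, uniformly for $u_j$ in any compact subset of $(0,1)$. Unless otherwise stated, $a^n_j := a(u_j)+e^{-n}$. The {\em particle system} is the differential equation in $D_n$
\begin{equation}\label{eq:ps}
  \dot x = \nabla (B-w), \qquad w_j := \frac{a^n_j}{2n(x_{j+1}-x_j)} \quad \text{for $0<j<n$}, \qquad w_0 = w_n := 0.
\end{equation}
We write $x^n$ and $w^n$ when the dependence on $n$ matters. For the scalar product $\langle\cdot,\cdot\rangle$, this is the gradient flow of the convex function
\begin{equation*}
  E(x) := -\langle b,x\rangle - \frac{1}{2n}\sum_{j=1}^{n-1} a^n_j\log(x_{j+1}-x_j).
\end{equation*}
The last point of the next lemma is a form of the regularizing effect of such flows, due to Br\'ezis~\cite{brezis}.

\begin{lem}\label{lem:ps}
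  For all $x(0) \in D_n$, the system~\eqref{eq:ps} has a unique solution on $[0,+\infty)$. Let $\xi(t) := x(t)-x(0)$.
  \begin{enumerate}
    \item[(i)] For all $j$, $\int_0^{u_j}\xi(t) = tB_j - \int_0^t w_j(s)\dd s$.
    \item[(ii)] If $\tilde x$ is another solution and $\Phi : \R \to \R$ is convex, then $\int \Phi(x(t)-\tilde x(t))$ is nonincreasing in $t$. Hence so is $\|x(t)-\tilde x(t)\|_p$, for all $p \in [1,+\infty]$.
    \item[(iii)] For all $\theta>0$, $\int \cosh(\theta \xi(t)) \leq \exp(t\theta\|b\|_\infty + t\theta^2\bar a/2)$.
    \item[(iv)] The speed $\|\dot x(t)\|_2$ is nonincreasing, and $t\|\dot x(t)\|_2 \leq \|\xi(t)\|_2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We first work on the maximal interval of existence. The point (i) is obtained by summing~\eqref{eq:ps}. For (ii), we may assume that $\Phi$ is $C^1$. With $y := x-\tilde x$, \eqref{eq:abel} gives
  \begin{equation*}
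    \frac{\dd}{\dd t}\int\Phi(y) = \sum_{j=1}^{n-1}(w_j-\tilde w_j)\big(\Phi'(y_{j+1})-\Phi'(y_j)\big) \leq 0,
  \end{equation*}
  because $w_j-\tilde w_j$ and $y_{j+1}-y_j$ have opposite signs.

  Since $x(0) \in D_n$, we have
  \begin{equation}\label{eq:wxi}
    w_j(\xi_{j+1}-\xi_j) \leq w_j(x_{j+1}-x_j) \leq \frac{\bar a}{2n}.
  \end{equation}
  Take $\Phi(s) = \cosh(\theta s)$. As $\Phi''=\theta^2\Phi$ is convex, $\Phi'(\xi_{j+1})-\Phi'(\xi_j) = m_j(\xi_{j+1}-\xi_j)$ with $0 \leq m_j \leq \theta^2(\Phi(\xi_j)+\Phi(\xi_{j+1}))/2$. Therefore
  \begin{equation*}
    \frac{\dd}{\dd t}\int\Phi(\xi) = \langle b,\Phi'(\xi)\rangle + \sum_{j=1}^{n-1} m_jw_j(\xi_{j+1}-\xi_j) \leq \left(\theta\|b\|_\infty + \frac{\theta^2\bar a}{2}\right)\int\Phi(\xi),
  \end{equation*}
  and (iii) follows. In particular, $x$ is bounded on bounded time intervals. Since $E(x(t))$ is nonincreasing, the gaps $x_{j+1}-x_j$ stay away from $0$ on such intervals, so the solution is global.

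  The speed is nonincreasing by (ii), applied with $\tilde x = x(\cdot+s)$ and $s \to 0$. For $s \leq t$, the convexity of $E$ then yields
  \begin{equation*}
    \frac12\frac{\dd}{\dd s}\|x(s)-x(t)\|_2^2 \leq E(x(t))-E(x(s)) = -\int_s^t\|\dot x(r)\|_2^2\dd r \leq -(t-s)\|\dot x(t)\|_2^2.
  \end{equation*}
  Integrating over $s \in [0,t]$ gives (iv).
\end{proof}

Choosing $\theta = 1/(t+\sqrt t)$ in (iii), we get, for all finite $p$,
\begin{equation}\label{eq:disp}
  \|x(t)-x(0)\|_p \leq C_p(t+\sqrt t),
\end{equation}
where $C_p$ only depends on $p$, $\bar a$ and $\|b\|_\infty$.

\begin{prop}\label{prop:conv}
  For every cumulative distribution function $F_0$, the entropy solution exists and is a cumulative distribution function at all times. For every admissible array, if $x^n(0) \to X_0$ in $\Q$ along a sequence of integers $n \to +\infty$, then for all $t \geq 0$, $x^n(t) \to X_t$ in $\Q$ and $x^n(t)-x^n(0) \to X_t-X_0$ in $L^p$ for all finite $p$.
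\end{prop}
\begin{proof}
  See Appendix~\ref{app:conv}.
\end{proof}

Such initial conditions always exist: one may take
\begin{equation}\label{eq:init}
  x^n_i(0) := \frac{i}{n^2} + n\int_{u_{i-1}}^{u_i} \big((-n)\vee X_0(u)\wedge n\big)\dd u.
\end{equation}

\begin{rk}\label{rk:prob}
  When $A$ is increasing and $X_0 \in L^1$, the probabilistic solution is the only weak solution made of the cumulative distribution functions of a weakly continuous flow of probability measures whose first order moment is finite and locally integrable in time~\cite[Propositions~1.1 and~1.2]{jr}. By Proposition~\ref{prop:conv} and~\eqref{eq:disp}, the entropy solution has these properties, so the two notions agree.
\end{rk}

\subsection{Estimates on the solution} Let $S_t : \Q \to \Q$ be the mapping $X_0 \mapsto X_t$. By uniqueness, $(S_t)_{t \geq 0}$ is a semigroup which commutes with the addition of constants. The second point below is a version of the contraction property of~\cite{bbl} and~\cite[Proposition~2.1]{jr}.

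\begin{cor}\label{cor:sg}
  Each $S_t$ is continuous on $\Q$, and the following holds for all $t>0$.
  \begin{enumerate}
    \item[(i)] For all $u \in [0,1]$, $\int_0^u (X_t-X_0) \leq tB(u)$, with equality if $u=1$.
    \item[(ii)] If $\Phi \geq 0$ is even and convex, then $\int\Phi(S_tX-S_t\tilde X) \leq \int\Phi(X-\tilde X)$ for all $X, \tilde X \in \Q$.
    \item[(iii)] The bounds of Lemma~\ref{lem:ps}~(iii) and~\eqref{eq:disp} hold for $X_t-X_0$.
    \item[(iv)] For all $s \geq 0$, $\|X_{t+s}-X_t\|_2 \leq (s/t)\|X_t-X_0\|_2$.
  \end{enumerate}
\end{cor}
\begin{proof}
  The four points follow from Lemma~\ref{lem:ps}, Proposition~\ref{prop:conv} and Fatou's lemma. For (ii), we use the initial conditions~\eqref{eq:init}, which satisfy $\int\Phi(x^n(0)-\tilde x^n(0)) \leq \int\Phi(X-\tilde X)$ by Jensen's inequality.

  Now let $X^k \to X$ in $\Q$. By Proposition~\ref{prop:conv}, there are integers $n_k \uparrow +\infty$ and particle systems such that $x^{n_k}(0)$ and $x^{n_k}(t)$ are within distance $1/k$ of $X^k$ and $S_tX^k$, respectively. Then $x^{n_k}(0) \to X$, so that $x^{n_k}(t) \to S_tX$. Hence $S_tX^k \to S_tX$.
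\end{proof}

\section{Convergence to equilibrium}\label{s:conv}

In Subsection~\ref{ss:profile}, we describe the asymptotic shape of an arbitrary solution and deduce the form of the stationary solutions under (E1). The main theorem is proved in Subsection~\ref{ss:equi}.

\subsection{The asymptotic profile}\label{ss:profile} Let $B_*$ be the convex envelope of $B$ on $[0,1]$, and $\Gamma := B-B_*$. The function $\Gamma$ is nonnegative and Lipschitz continuous, and it vanishes at $0$ and $1$. The derivative $b_*$ of $B_*$ is bounded, nondecreasing, and constant on each connected component of $\{\Gamma>0\}$.

\begin{prop}\label{prop:profile}
  Let $F_0$ be any cumulative distribution function. If $\Gamma>0$ on $[u,v]$, then
  \begin{equation*}
    \lim_{t \to +\infty} \big(X_t(v)-X_t(u)\big) = \int_u^v \frac{a}{2\Gamma}.
  \end{equation*}
\end{prop}
\begin{proof}
  We use particle systems such that $x^n(0) \to X_0$, and extend $w^n(t)$ to $[0,1]$ by linear interpolation.

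  \sk
  {\bf Step 1.} We bound $\Gamma-w^n$ in terms of the speed. If $w \in H^1_0(0,1)$ is nonnegative, then $\langle b_*,(\Gamma-w)'\rangle = \int (w-\Gamma)\dd b_* = \int w\,\dd b_* \geq 0$. Since $b-w' = b_*+(\Gamma-w)'$, it follows that
  \begin{equation*}
    \|\Gamma-w\|_\infty^2 \leq \|(\Gamma-w)'\|_2^2 \leq \|b-w'\|_2^2-\|b_*\|_2^2.
  \end{equation*}
  For $w=w^n(t)$, we have $b-w'-\dot x^n(t) = b-\nabla B$, which tends to $0$ uniformly. Lemma~\ref{lem:ps}~(iv) and Proposition~\ref{prop:conv} thus give
  \begin{equation}\label{eq:eta}
    \limsup_{n \to +\infty}\|\Gamma-w^n(t)\|_\infty \leq \eta(t) := \left(t^{-2}\|X_t-X_0\|_2^2-\|b_*\|_2^2\right)^{1/2}.
  \end{equation}

  \sk
  {\bf Step 2.} We prove that $\eta(t) \to 0$. Let $\epsilon>0$, and let $f \in C^1_{\mathrm c}(0,1)$ be nonnegative with $\|\Gamma'-f'\|_2 \leq \epsilon$. We have $\langle f',x^n(t)\rangle \leq 0$, and $\langle f',x^n(0)\rangle$ is bounded in $n$. Using~\eqref{eq:wxi} and writing $b = b_*+(\Gamma-f)'+f'$, we obtain
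  \begin{equation*}
    \frac12\frac{\dd}{\dd t}\|\xi\|_2^2 \leq \langle b,\xi\rangle+\frac{\bar a}{2} \leq (\|b_*\|_2+\epsilon)\|\xi\|_2+C_\epsilon.
  \end{equation*}
  So the derivative of $\|\xi\|_2$ is at most $\|b_*\|_2+2\epsilon$ whenever $\|\xi\|_2 \geq C_\epsilon/\epsilon$. Hence $\|X_t-X_0\|_2 \leq C_\epsilon/\epsilon+(\|b_*\|_2+2\epsilon)t$, which proves the claim.

  \sk
  {\bf Step 3.} Let $t$ be so large that $\Gamma>\eta(t)$ on a compact interval containing $[u,v]$ in its interior. Let $u'<v'$ be continuity points of $X_t$ in this interior. Summing the identities $x_{j+1}-x_j = a^n_j/(2nw_j)$ and using~\eqref{eq:eta}, we get
  \begin{equation*}
    \int_{u'}^{v'}\frac{a}{2(\Gamma+\eta(t))} \leq X_t(v')-X_t(u') \leq \int_{u'}^{v'}\frac{a}{2(\Gamma-\eta(t))}.
  \end{equation*}
  It remains to let $u' \downarrow u$, $v' \downarrow v$ and then $t \to +\infty$.
\end{proof}

\begin{cor}\label{cor:stat}
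  Under (E1), the stationary solutions are those with quantile function $\Psi+\bar x$, $\bar x \in \R$. Moreover, for every initial condition, $X_t-X_t(1/2) \to \Psi$ pointwise on $(0,1)$.
\end{cor}
\begin{proof}
  Here $\Gamma=B$, so the second assertion is Proposition~\ref{prop:profile}. It implies that a stationary solution has the announced form. Conversely, define $z^n \in D_n$ by
  \begin{equation}\label{eq:z}
    z^n_{\lceil n/2\rceil} := 0, \qquad z^n_{j+1}-z^n_j := \frac{a^n_j}{2nB_j}.
  \end{equation}
  This is an equilibrium of~\eqref{eq:ps}, and $z^n \to \Psi$ in $\Q$. By Proposition~\ref{prop:conv}, $S_t\Psi=\Psi$.
\end{proof}

\begin{rk}
  For nondegenerate equations with smooth coefficients, convergence up to a time-dependent translation was obtained by Engelberg and Schochet~\cite{es}, and convergence in shape to a system of waves by Gasnikov~\cite{gas08}. Proposition~\ref{prop:profile} places no condition on the coefficients or on the tails of $F_0$.
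\end{rk}

\subsection{Convergence in Wasserstein distance}\label{ss:equi} We come to the main result. Like the arguments of Bruck~\cite{bruck} and Osher and Ralston~\cite{or}, its proof looks for one stationary limit point and concludes by contraction.

\begin{theo}\label{theo:equi}
  Let $a \geq 0$ and $b$ be continuous, let $F_0$ be any cumulative distribution function and let $p \in [1,+\infty)$. The following assertions are equivalent:
  \begin{enumerate}
    \item[(i)] there is a stationary solution $G$ such that $W_p(F_0,G)<+\infty$;
    \item[(ii)] $\liminf_{t \to +\infty} W_p(F_t,F_0)<+\infty$;
    \item[(iii)] there is a stationary solution $F_\infty$ such that $\lim_{t \to +\infty} W_p(F_t,F_\infty)=0$.
  \end{enumerate}
  In this case, the quantile function $X_\infty$ of $F_\infty$ satisfies $\int (X_0-X_\infty)=0$. Under (E1), these assertions hold if and only if $X_0-\Psi \in L^p$, and then $X_\infty = \Psi+\int (X_0-\Psi)$.
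\end{theo}
\begin{proof}
  If (i) holds, then $W_p(F_t,F_0) \leq 2W_p(F_0,G)$ by contraction, whence (ii). As $W_p(F_t,F_0)$ is always finite by Corollary~\ref{cor:sg}~(iii), the assertion (iii) implies (i). We now assume (ii), and fix $t_k \to +\infty$ such that $\|X_{t_k}-X_0\|_p$ is bounded. The rest of the proof has three steps.

  \sk
  {\bf Step 1.} We construct a stationary limit point. Up to a subsequence, $X_{t_k}$ converges in $\Q$ to some $X_\infty$, and $X_\infty-X_0 \in L^p$ by Fatou's lemma. By H\"older's inequality and Corollary~\ref{cor:sg}~(iii),
  \begin{equation*}
    \|X_{t_k}-X_0\|_2 \leq \|X_{t_k}-X_0\|_1^{1/3}\|X_{t_k}-X_0\|_4^{2/3} = O(t_k^{2/3}).
  \end{equation*}
  Corollary~\ref{cor:sg}~(iv) then shows that $\|S_sX_{t_k}-X_{t_k}\|_2 \to 0$ for all $s \geq 0$. Since $S_s$ is continuous on $\Q$, we get $S_sX_\infty=X_\infty$.

  \sk
  {\bf Step 2.} We prove the convergence in $L^p$. Let $r>0$. Corollary~\ref{cor:sg}~(ii) with $\Phi(s)=((|s|-r)^+)^p$ yields
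  \begin{equation*}
    \|X_{t_k}-X_\infty\|_p \leq \big\||X_{t_k}-X_\infty|\wedge r\big\|_p + \big\|(|X_0-X_\infty|-r)^+\big\|_p.
  \end{equation*}
  By dominated convergence, the first term vanishes when $k \to +\infty$ and the second one when $r \to +\infty$. Thus $\|X_{t_k}-X_\infty\|_p \to 0$. As $\|X_t-X_\infty\|_p$ is nonincreasing, (iii) follows.

  \sk
  {\bf Step 3.} We identify the limit. Corollary~\ref{cor:sg}~(i), applied to the stationary solution, gives $B(1)=0$. Applied to $F$, it then gives $\int(X_t-X_0)=0$ for all $t$, so that $\int(X_\infty-X_0)=0$. The statement under (E1) now follows from Corollary~\ref{cor:stat}.
\end{proof}

\begin{rk}
  The theorem covers the case where $B$ vanishes inside $(0,1)$, in which the stationary solutions need not be translations of one another~\cite[Remark~3.2]{jr}. It also applies to travelling waves, since subtracting $B(1)$ from $b$ changes $X_t$ into $X_t-tB(1)$.
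\end{rk}

\begin{rk}
  The theorem fails for $p=+\infty$, even with smooth and uniformly elliptic coefficients. Take $a=1$, $B=h^2$, and $X_0-\Psi$ equal to $-1$ on $(0,1/2)$ and to $1$ on $[1/2,1)$. The only possible limit is $\Psi$. But Corollary~\ref{cor:sg}~(i) gives $\int_0^u(X_t-\Psi) \leq -u+tu^2$ for $u \leq 1/2$, so that $\|X_t-\Psi\|_\infty \geq 1$ for all $t$.
\end{rk}

\section{Rate of convergence}\label{s:rate}

In this section, (E1) holds and $X_0-\Psi \in L^1$. Up to a translation, we assume that $\int(X_0-\Psi)=0$, so that the limit $F_\infty$ has quantile function $\Psi$. We write
\begin{equation*}
  Y_t := X_t-\Psi, \qquad Z_t(u) := \int_0^u Y_t, \qquad T_q(r) := \big\|(|Y_0|-r)^+\big\|_q.
\end{equation*}
Then $W_q(F_t,F_\infty)=\|Y_t\|_q$ and $Z_t(0)=Z_t(1)=0$.

\subsection{The integrated perturbation}\label{ss:int} Integrating the perturbation is a classical device in the study of shock profiles~\cite{io,mn}. Here we integrate in the variable $u$, which leads to a concave equation with a maximum principle.

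Let $z^n$ be given by~\eqref{eq:z}, and let $x^n$ be a particle system such that $y(t) := x^n(t)-z^n$ has zero integral at $t=0$, and therefore at all times. By Lemma~\ref{lem:ps}~(ii), all the norms $\|y(t)\|_p$ are nonincreasing. Let $\zeta_j(t) := \int_0^{u_j}y(t)$ and $\rho^n_j := a^n_j/(2B_j^2)$. Then $\zeta_0=\zeta_n=0$, $\nabla\zeta=y$ and $n(x_{j+1}-x_j) = \rho^n_jB_j+\Delta\zeta_j$. The identity $\dot\zeta_j=B_j-w_j$ becomes
\begin{equation}\label{eq:zeta}
  \dot\zeta_j = H_j(\Delta\zeta_j), \qquad \Delta\zeta_j>-\rho^n_jB_j, \qquad \text{where } H_j(s) := \frac{B_js}{\rho^n_jB_j+s}.
\end{equation}
On $(-\rho^n_jB_j,+\infty)$, the function $H_j$ is increasing, has the sign of $s$, and satisfies
\begin{equation}\label{eq:H}
  H_j(s) \leq \frac{s}{\rho^n_j}, \qquad H_j'(s) \geq \frac{1}{\rho^n_j} \ \text{ if $s \leq 0$}, \qquad \frac{1}{H_j(s)} = \frac{1}{B_j}+\frac{\rho^n_j}{s} \ \text{ if $s>0$}.
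\end{equation}

On the vectors $V$ such that $V_0=V_n=0$, we define
\begin{equation*}
  (\cL V)_j := \frac{\Delta V_j}{\rho^n_j}, \qquad (U,V)_n := \frac1n\sum_{j=1}^{n-1}\rho^n_jU_jV_j.
\end{equation*}
By~\eqref{eq:abel}, $(U,\cL V)_n=-\langle\nabla U,\nabla V\rangle$, so $\cL$ is symmetric. Its off-diagonal entries are nonnegative, so $e^{t\cL}$ preserves the order. The first inequality in~\eqref{eq:H} therefore gives
\begin{equation}\label{eq:sub}
  \dot\zeta \leq \cL\zeta, \qquad \zeta(t) \leq e^{t\cL}\zeta(0).
\end{equation}

We shall also need to truncate and to discretize the initial perturbation.

\begin{lem}\label{lem:trunc}
  \begin{enumerate}
    \item[(i)] For all $r>0$, there is a function $Y^r$ with zero integral such that $\Psi+Y^r \in \Q$, $\|Y^r\|_\infty \leq 2r$ and, for all $q \in [1,+\infty]$, $\|Y^r\|_q \leq 2\|Y_0\|_q$ and $\|Y^r-Y_0\|_q \leq 2T_q(r)$.
    \item[(ii)] If $Y_0$ is bounded, there are $x^n(0) \in D_n$ converging to $X_0$ such that $y(0)$ has zero integral, $y(0) \to Y_0$ in $L^1$ and $\limsup_n\|y(0)\|_q \leq \|Y_0\|_q$ for all $q \in [1,+\infty]$.
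  \end{enumerate}
\end{lem}
\begin{proof}
  For (i), let $Y^r$ be $(-r)\vee Y_0\wedge r$ minus its integral. This integral is at most $T_1(r)$ in absolute value, and $(\Psi-r)\vee X_0\wedge(\Psi+r)$ is nondecreasing. For (ii), let $r := \|Y_0\|_\infty$ and let $\tilde x^n$ be given by~\eqref{eq:init}. The vector $(z^n-r)\vee\tilde x^n\wedge(z^n+r)$ belongs to $D_n$. Its difference with $z^n$ is bounded by $r$ and converges to $Y_0$ almost everywhere. It suffices to subtract the integral of this difference, which tends to $0$.
\end{proof}

\subsection{Exponential rate} Under (L), we define
\begin{equation*}
  \lambda := \sup\left\{\gamma \geq 0 : \gamma\int\rho f^2 \leq \int (f')^2 \text{ for all } f \in H^1_0(0,1)\right\}.
\end{equation*}
Hardy's inequality $\int f^2/h^2 \leq 4\int(f')^2$, which follows from $-(\sqrt h)''=\sqrt h/(4h^2)$, shows that $\lambda \geq \beta^2/(2\|a\|_\infty)>0$. If $a=0$, then $\lambda=+\infty$.

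\begin{theo}\label{theo:exp}
  Assume (L), and that $Z_0 \geq -Rh$ for some $R \geq 0$.
  \begin{enumerate}
    \item[(i)] For all $\gamma \in (0,\lambda)$, there is a constant $C$, depending only on $a$, $b$ and $\gamma$, such that
    \begin{equation*}
      \forall t \geq 1, \qquad W_2(F_t,F_\infty) \leq Ce^{CR-\gamma t}.
    \end{equation*}
    \item[(ii)] If in addition $Z_0<0$ on $(0,1)$, then for all $q \in [1,2]$,
    \begin{equation*}
      \lim_{t \to +\infty}\frac1t\log W_q(F_t,F_\infty)=-\lambda.
    \end{equation*}
  \end{enumerate}
\end{theo}

The assumption $Z_0 \geq -Rh$ holds as soon as $Y_0 \geq -R/2$ on $(0,1/2)$ and $Y_0 \leq R/2$ on $(1/2,1)$. It is thus satisfied for some $R$ when $W_\infty(F_0,F_\infty)<+\infty$, and when the initial distribution has a compact support. An example for (ii) is $Y_0(u)=2u-1$.

\begin{proof}
  The proof is in five steps, and the first four establish (i). Fix $\gamma<\gamma'<\lambda$.

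  \sk
  {\bf Step 1.} We choose the array. Since $\gamma'<\lambda$, the quadratic form $\int((f')^2-\gamma'\rho f^2)$ is continuous and coercive on $H^1_0(0,1)$. So $\int((f')^2-\gamma'\rho f^2-4f)$ has a unique minimizer $\phi$, which is nonnegative because $|\phi|$ is also a minimizer. It is $C^2$ on $(0,1)$ and solves
  \begin{equation*}
    -\phi''=\gamma'\rho\phi+2.
  \end{equation*}
  In particular $\phi-h$ is concave, so that $\phi \geq h$ and $\Delta\phi_j \leq -2$. We set
  \begin{equation*}
    a^n_j := \min\left\{a(u_j)+e^{-n},\ -\frac{2B_j^2\Delta\phi_j}{\gamma'\phi_j}\right\}.
  \end{equation*}
  The second term approximates $a+4B^2/(\gamma'\phi) \geq a$ uniformly on the compact subsets of $(0,1)$. Hence this array is admissible, and by construction
  \begin{equation}\label{eq:phi}
    \cL\phi \leq -\gamma'\phi.
  \end{equation}

  \sk
  {\bf Step 2.} We choose the initial condition. By (L) and~\eqref{eq:z}, $|z^n| \leq C(1+|\log h|)$, so $z^n \to \Psi$ in $L^1$. Let $I^n(u) := \int_0^uz^n$, and let $\check I^n$ be the convex envelope of $I^n+Z_0$. As $I^n-Rh$ is convex, we have $I^n-Rh \leq \check I^n \leq I^n+Z_0$. Besides, $I^n+Z_0$ converges uniformly to the convex function $u \mapsto \int_0^uX_0$, and therefore so does $\check I^n$. The vector $x^n(0) := \nabla(\check I^n-h/n)$ belongs to $D_n$, and it converges to $X_0$ in $\Q$ by convergence of the slopes of convex functions. Since $\zeta_j(0) = (\check I^n-h/n-I^n)(u_j)$, we have
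  \begin{equation}\label{eq:zeta0}
    -(R+1)h_j \leq \zeta_j(0) \leq Z_0(u_j), \qquad 0 \leq j \leq n,
  \end{equation}
  and in particular $y(0)$ has zero integral. Finally, $\max_j|\zeta_j(t)-Z_t(u_j)| \to 0$ for $t=0$, and then for all $t$ by Proposition~\ref{prop:conv}.

  \sk
  {\bf Step 3.} We prove that
  \begin{equation}\label{eq:barrier}
    |\zeta_j(t)| \leq Ce^{CR-\gamma t}\phi_j.
  \end{equation}
  Let $C_0 := 2\|b\|_\infty/\gamma'$, so that $B \leq 2\|b\|_\infty h \leq C_0\gamma'\phi$. By~\eqref{eq:zeta} and~\eqref{eq:phi}, $\Delta\zeta_j(0)>-\rho^n_jB_j \geq C_0\Delta\phi_j$, whence $\zeta(0) \leq C_0\phi$. Then~\eqref{eq:sub} and~\eqref{eq:phi} give $\zeta(t) \leq C_0e^{-\gamma't}\phi$.

  The lower bound requires a nonlinear barrier, because $\dot\zeta_j$ cannot exceed $B_j$. Let $\epsilon := \beta(1/\gamma-1/\gamma')$ and
  \begin{equation*}
    P(r,s) := \epsilon r\log(1+s/r), \qquad \mu(t) := e^{(R+1)/\epsilon-\gamma t}, \qquad g_j(t) := P(h_j,\mu(t)\phi_j),
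  \end{equation*}
  with $P(0,s) := 0$. The function $P$ is concave on $[0,+\infty)^2$ and nondecreasing in each variable. For $0<j<n$, set
  \begin{equation*}
    m_j := \mu\phi_j\,\partial_sP(h_j,\mu\phi_j) = \frac{\epsilon h_j\mu\phi_j}{h_j+\mu\phi_j} \in (0,\epsilon h_j).
  \end{equation*}
  Then $\dot g_j=-\gamma m_j$. Bounding $P$ by its tangent plane at $(h_j,\mu\phi_j)$, and using $\Delta h_j=-2$ and~\eqref{eq:phi}, we also get
  \begin{equation*}
    \Delta g_j \leq \partial_rP\,\Delta h_j+\mu\,\partial_sP\,\Delta\phi_j \leq -\gamma'\rho^n_jm_j.
  \end{equation*}
  Since $\phi \geq h$, we have $g_j(0)>(R+1)h_j$, so $\zeta_j(0)+g_j(0)>0$ for $0<j<n$. Suppose that one of the quantities $\zeta_j+g_j$, $0<j<n$, vanishes, and consider the first time when this occurs. At this time, $\dot\zeta_j \leq \gamma m_j$ and $\Delta\zeta_j \geq -\Delta g_j \geq \gamma'\rho^n_jm_j$. By~\eqref{eq:H} and the inequality $B_j \geq \beta h_j>\beta m_j/\epsilon$,
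  \begin{equation*}
    0<\frac{1}{\dot\zeta_j} \leq \frac{1}{B_j}+\frac{1}{\gamma'm_j}<\left(\frac{\epsilon}{\beta}+\frac{1}{\gamma'}\right)\frac{1}{m_j}=\frac{1}{\gamma m_j},
  \end{equation*}
  which is a contradiction. Hence $\zeta \geq -g \geq -\epsilon\mu\phi$, and~\eqref{eq:barrier} is proved.

  \sk
  {\bf Step 4.} We pass from $\zeta$ to $y=\nabla\zeta$. Fix $t \geq 1$. By~\eqref{eq:barrier}, $|\zeta| \leq M\phi$ on the time interval $[t-1,t]$, with $M := Ce^{CR-\gamma t}$. On this interval, $V := \zeta+M\phi$ satisfies $0 \leq V \leq 2M\phi$ and, by~\eqref{eq:sub},
  \begin{equation*}
    \frac{\dd}{\dd s}(V,V)_n \leq 2(V,\cL\zeta)_n=-2\langle y+M\nabla\phi,y\rangle \leq -\|y\|_2^2+M^2\|\nabla\phi\|_2^2.
  \end{equation*}
  Moreover $\gamma'(\phi,\phi)_n \leq \|\nabla\phi\|_2^2 \leq \|\phi'\|_2^2$ by~\eqref{eq:phi}. Since $\|y\|_2$ is nonincreasing, integrating over $[t-1,t]$ gives $\|y(t)\|_2^2 \leq (1+4/\gamma')M^2\|\phi'\|_2^2$. We obtain (i) by Fatou's lemma.

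  \sk
  {\bf Step 5.} We prove (ii). In view of (i), we may assume that $\lambda<+\infty$, and it is enough to bound $W_1$ from below. Let $\gamma''>\lambda$. By density, there is a nonnegative $f \in C^1_{\mathrm c}(0,1)$ such that $\int(f')^2<\gamma''\int\rho f^2$. As $Z_0<0$ on $(0,1)$, we may rescale $f$ so that $f \leq -Z_0$. By~\eqref{eq:zeta0} and~\eqref{eq:sub}, $-\zeta(t) \geq e^{t\cL}f$. Jensen's inequality, applied to the spectral decomposition of $\cL$, yields
  \begin{equation*}
    -(f,\zeta(t))_n \geq (f,e^{t\cL}f)_n \geq (f,f)_n\exp\left(-t\frac{\|\nabla f\|_2^2}{(f,f)_n}\right).
  \end{equation*}
  Letting $n \to +\infty$, we get $-\int\rho fZ_t \geq e^{-\gamma''t}\int\rho f^2$. Since $|Z_t| \leq \|Y_t\|_1$, this gives $W_1(F_t,F_\infty) \geq ce^{-\gamma''t}$.
\end{proof}

The way in which Theorem~\ref{theo:exp} depends on $R$ allows us to truncate at a level proportional to $t$. We deduce that, up to exponentially small terms, the distance to equilibrium is governed by the mass which has to travel a distance of order $t$ or more.

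\begin{cor}\label{cor:two}
  Assume (L), and let $q \in [1,+\infty)$. There are constants $c,C>0$, depending only on $a$, $b$ and $q$, such that for all $t \geq 1$,
  \begin{equation}\label{eq:two}
    T_q(Ct)-2e^{-t} \leq W_q(F_t,F_\infty) \leq 2T_q(ct)+Ce^{-ct}.
  \end{equation}
  In particular:
  \begin{itemize}
    \item if $W_p(F_0,F_\infty)<+\infty$ with $q \leq p<+\infty$, then $W_q(F_t,F_\infty)=o(t^{1-p/q})$;
    \item $W_q(F_t,F_\infty)$ tends to $0$ exponentially fast if and only if $\int_\R e^{\theta|x|}\dd F_0(x)<+\infty$ for some $\theta>0$.
  \end{itemize}
\end{cor}
\begin{proof}
  Fix $\gamma \in (0,\lambda)$. Let $Y^r$ be given by Lemma~\ref{lem:trunc}, and $Y^r_t := S_t(\Psi+Y^r)-\Psi$. By contraction, $\|Y_t\|_q \leq 2T_q(r)+\|Y^r_t\|_q$ and $\|Y^r_t\|_\infty \leq 2r$. Theorem~\ref{theo:exp} applies with $R=4r$. If $r \leq ct$ with $c$ small enough, it gives $\|Y^r_t\|_2 \leq Ce^{-\gamma t/2}$. The upper bound in~\eqref{eq:two} follows from H\"older's inequality, after decreasing $c$ if necessary.

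  For the lower bound, let $C \geq \|b\|_\infty+q\bar a/2+1$. We have $T_q(Ct) \leq \|Y_t\|_q+\|(|X_t-X_0|-Ct)^+\|_q$. Since $s^+ \leq e^s$, Corollary~\ref{cor:sg}~(iii) gives
  \begin{equation*}
    \big\|(|X_t-X_0|-Ct)^+\big\|_q^q \leq 2e^{-qCt}\int\cosh(q(X_t-X_0)) \leq 2e^{-qt}.
  \end{equation*}

  The first consequence is due to the inequality $T_q(r)^q \leq r^{q-p}\int|Y_0|^p\ind{|Y_0|>r}$. For the second one, $T_q$ decays exponentially if and only if $e^{\theta|Y_0|}$ is integrable for some $\theta>0$. As $|\Psi| \leq C(1+|\log h|)$, this is equivalent to the same property for $X_0$.
\end{proof}

\begin{rk}
  The exponential convergence in~\cite[Corollary~3.8]{jr} is proved under (L), for a constant $a$, a $C^2$ flux and a small weighted $L^2$ norm of $F_0-F_\infty$. Corollary~\ref{cor:two} replaces the last three assumptions with a necessary and sufficient condition.
\end{rk}

\subsection{Algebraic rates} We now allow $b$ to vanish at the endpoints. The equilibrium may then have heavy tails, and need not have a first order moment. For a fixed $K>0$ and $1 \leq q \leq p \leq +\infty$, let
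\begin{equation*}
  \W_{q,p}(t) := \sup\left\{W_q(F_t,F_\infty) : W_p(F_0,F_\infty) \leq K, \ \int Y_0=0\right\}.
\end{equation*}
Under (P), we set
\begin{equation*}
  \alpha := 1-\frac1p, \qquad \kappa := \max\{k-\alpha,\ell\}.
\end{equation*}
The number $\kappa$ is positive, except in the case $k=1$, $\ell=0$, $p=+\infty$, to which Theorem~\ref{theo:exp} applies.

\begin{theo}\label{theo:alg}
  Assume (P), let $1 \leq q \leq p \leq +\infty$ and suppose that $\kappa>0$. Then
  \begin{equation*}
    \forall t \geq 1, \qquad \W_{q,p}(t) \leq Ct^{-(1/q-1/p)/\kappa}.
  \end{equation*}
  The reverse inequality holds, with another positive constant, in each of the following cases:
  \begin{enumerate}
    \item[(a)] $\kappa=k-\alpha$, and $B \leq Ch^k$ near one of the endpoints;
    \item[(b)] $\kappa=\ell$, and $\rho \geq ch^{-\ell-2}$ near one of the endpoints.
  \end{enumerate}
\end{theo}

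The upper bound rests on the following estimate for truncated perturbations.

\begin{prop}\label{prop:alg}
  Assume (P), $p>1$ and $\kappa>0$. For all $K>0$, there is a constant $C$ such that, for all $\delta \in (0,1/8]$, if $\|Y_0\|_p \leq K$ and $\|Y_0\|_\infty \leq K\delta^{\alpha-1}$, then $\|Y_t\|_1 \leq C\delta^\alpha$ at the time $t=4\delta^{-\kappa}$.
\end{prop}
\begin{proof}
  See Appendix~\ref{app:alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:alg}]
  {\bf Upper bound.} By contraction, $\W_{q,p} \leq K$, so we may assume that $q<p$ and that $t$ is large. Let $\delta := (t/4)^{-1/\kappa}$ and $r := K\delta^{\alpha-1}$. If $p$ is finite, then $T_1(r) \leq K^pr^{1-p}=K\delta^\alpha$, and otherwise $T_1(r)=0$. We apply Proposition~\ref{prop:alg}, with $2K$ in place of $K$, to the perturbation $Y^r$ of Lemma~\ref{lem:trunc}. By contraction in $L^1$, we get $\|Y_t\|_1 \leq C\delta^\alpha$. Interpolating with $\|Y_t\|_p \leq K$ gives $\|Y_t\|_q \leq C\delta^{1/q-1/p}$.

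  \sk
  {\bf Lower bound.} We treat the endpoint $0$, the other one being symmetric. For a small $\delta \leq 1/2$, let
  \begin{equation*}
    Y_0(u) := \frac K2\delta^{\alpha-1}\left(\delta-\ind{u<\delta}\right).
  \end{equation*}
  This function is nondecreasing, has zero integral and satisfies $\|Y_0\|_p \leq K$. Besides, $Z_0 \leq -K\delta^\alpha/8$ on $[\delta/2,\delta]$. We claim that
  \begin{equation}\label{eq:claim}
    \min_{[\delta/2,\delta]}Z_t \leq -\frac K8\delta^\alpha+Ct\delta^{\alpha+\kappa}.
  \end{equation}
  In the case (a), this follows from the inequality $Z_t \leq Z_0+tB$ of Corollary~\ref{cor:sg}~(i). In the case (b), let $f(u) := \chi(u/\delta)$, where $\chi \in C^1_{\mathrm c}(1/2,1)$ is a fixed nonnegative and nonzero function. With the particle system of Lemma~\ref{lem:trunc}~(ii), the inequality~\eqref{eq:sub} and H\"older's inequality give
  \begin{equation*}
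    \frac{\dd}{\dd t}(f,\zeta)_n \leq -\langle\nabla f,y\rangle \leq C\delta^{\alpha-1}\|y(0)\|_p.
  \end{equation*}
  In the limit, $\int\rho f(Z_t-Z_0) \leq Ct\delta^{\alpha-1}$. Dividing by $\int\rho f \geq c\delta^{-\ell-1}$ proves~\eqref{eq:claim}.

  We now take $\delta=ct^{-1/\kappa}$ with $c$ small enough. By~\eqref{eq:claim}, $|Z_t(u)| \geq K\delta^\alpha/16$ for some $u \leq \delta$. As $|Z_t(u)| \leq \delta^{1-1/q}\|Y_t\|_q$, we conclude that $\|Y_t\|_q \geq K\delta^{1/q-1/p}/16$.
\end{proof}

\begin{rk}
  Let $q<p<+\infty$. Under (L), Theorem~\ref{theo:alg} shows that $\W_{q,p}(t)$ is of exact order $t^{1-p/q}$. Conversely, under (E1), this rate forces (L). Indeed, if for instance $b(0)=0$, the argument of the case (a) gives $\W_{q,p}(t_\delta) \geq K\delta^{1/q-1/p}/16$ at the time $t_\delta := K\delta^\alpha/(16B(\delta))$. Since $t_\delta\delta^{1/p} \to +\infty$ when $\delta \to 0$, the function $t^{p/q-1}\W_{q,p}(t)$ is unbounded.
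\end{rk}

\appendix

\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

We show that every limit point of the particle system is an entropy solution, and conclude by uniqueness.

\sk
{\bf Compactness.} By~\eqref{eq:disp}, which can be applied from any initial time, the mappings $t \mapsto x^n(t) \in \Q$ are equicontinuous, and for each $t$ the sequence $(x^n(t))_n$ is relatively compact. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence which converges, locally uniformly in time, to a continuous mapping $t \mapsto X_t \in \Q$ starting from $X_0$. Let $F^n_t$ and $F_t$ be the cumulative distribution functions associated with $x^n(t)$ and $X_t$. Then $F \in C([0,+\infty),\Lloc)$, and $F^n_t \to F_t$ almost everywhere for all $t$.

\sk
{\bf Entropy inequalities.} Let $v \in (0,1]$ and $j := \lceil nv\rceil$. Let $g \in C^\infty_{\mathrm c}(\R)$ be nonnegative, and $\varphi(x) := \int_x^{+\infty}g$. A summation by parts in~\eqref{eq:ps} gives
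\begin{equation*}
  \frac{\dd}{\dd t}\int_0^{u_j}\varphi(x^n) = -\int_0^{u_j}b\,g(x^n) - \frac{1}{2n}\sum_{i=1}^{j-1}a^n_i\frac{g(x_{i+1})-g(x_i)}{x_{i+1}-x_i} + w_jg(x_j).
\end{equation*}
The last term is nonnegative, and it vanishes if $v=1$. If $u$ is a continuity point of $X_t$ and $u \in [u_{i-1},u_i)$, then $x_i(t)$ and $x_{i+1}(t)$ both tend to $X_t(u)$. So the difference quotient, which is bounded, tends to $g'(X_t(u))$. By dominated convergence, for $s \leq t$,
\begin{equation*}
  \int_0^v\big(\varphi(X_t)-\varphi(X_s)\big)\dd u \geq -\int_s^t\int_0^v\left(b\,g(X_r)+\frac12a\,g'(X_r)\right)\dd u\dd r,
\end{equation*}
with equality if $v=1$. For every continuous $f$, we have $\int_0^{F_r(x)\wedge v}f = \int_0^vf(u)\ind{X_r(u) \leq x}\dd u$. Using this identity with $f=1$, $b$ and $a$, together with Fubini's theorem, we rewrite the inequality as
\begin{equation*}
  \int_\R g\,(F_t\wedge v-F_s\wedge v)\dd x \geq \int_s^t\int_\R\left(g'B(F_r\wedge v)+\frac12g''A(F_r\wedge v)\right)\dd x\dd r.
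\end{equation*}
This gives~\eqref{eq:entropy} against products of nonnegative test functions of $t$ and of $x$, and then in the sense of distributions by mollification. The case $v=0$ is trivial.

\sk
{\bf Regularity of $A(F)$.} Let $A^n_t$ be the continuous function on $\R$ which vanishes on $(-\infty,x_1(t)]$, has slope $2w_j(t)$ on $(x_j(t),x_{j+1}(t))$ and is constant on $[x_n(t),+\infty)$. Its value at $x_i(t)$ is $n^{-1}\sum_{j<i}a^n_j$. As the array is admissible, $A^n-A(F^n)$ tends to $0$ uniformly. By Lemma~\ref{lem:ps}~(i) and~\eqref{eq:disp}, $\int_0^Tw_j\dd t$ is bounded by a constant $C_T$ independent of $j$ and $n$. Hence
\begin{equation*}
  \int_0^T\int_\R(\partial_xA^n_t)^2\dd x\dd t = \frac2n\sum_{j=1}^{n-1}a^n_j\int_0^Tw_j\dd t \leq 2\bar aC_T,
\end{equation*}
and $\partial_xA(F) \in L^2((0,T)\times\R)$ for all $T$.

\sk
{\bf Conclusion.} The function $F$ is an entropy solution, which proves existence thanks to~\eqref{eq:init}. By the uniqueness theorem recalled in the introduction, the limit does not depend on the subsequence, so the whole sequence converges. Finally, $x^n(t)-x^n(0)$ converges almost everywhere to $X_t-X_0$, and by~\eqref{eq:disp} it is bounded in $L^p$ for all finite $p$. It therefore converges in all these spaces. \qed

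\section{Proof of Proposition~\ref{prop:alg}}\label{app:alg}

We first establish a decay lemma, which is then applied both to $\zeta$ and to its time derivative.

\subsection{A barrier} Let $\kappa>0$. For $r \in (0,1]$, define
\begin{equation*}
  g^r(u) := 3-\left(\frac{r}{r+h(u)}\right)^\kappa \in [2,3].
\end{equation*}
As $(h')^2=1-4h$ and $h''=-2$,
\begin{equation*}
  -(g^r)'' = \frac{\kappa r^\kappa\big((\kappa+1)(1-4h)+2(r+h)\big)}{(r+h)^{\kappa+2}} \geq \frac{\kappa r^\kappa}{2(r+h)^{\kappa+2}}.
\end{equation*}
The right-hand side is a convex function of $u$, and $\Delta g^r_j$ is the average of $(g^r)''$ under a probability measure with mean $u_j$. By Jensen's inequality,
\begin{equation}\label{eq:gr}
  -\Delta g^r_j \geq c_\kappa r^\kappa h_j^{-\kappa-2} \qquad \text{whenever $h_j \geq r/2$,}
\end{equation}
where $c_\kappa := \kappa3^{-\kappa-2}/2 \leq 1$.

\begin{lem}\label{lem:decay}
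  Let $\nu \in (0,1]$ and $c_0>0$. Let $V(t)=(V_0(t), \ldots, V_n(t))$ be $C^1$ on $[0,+\infty)$, with $V_j(t) \leq h_j^\nu$ for all $j$ and $t$. Assume that, for $0<j<n$,
  \begin{equation*}
    \dot V_j \leq -c_0\min\left\{h_j^{\nu+\kappa},\ h_j^{\kappa+2}|\Delta V_j|\right\} \qquad \text{whenever $V_j>0$ and $\Delta V_j<0$.}
  \end{equation*}
  Then $V_j(t) \leq Ct^{-\nu/\kappa}$, where $C$ only depends on $\nu$, $\kappa$ and $c_0$.
\end{lem}
\begin{proof}
  Let $\epsilon := \kappa c_0c_\kappa/4$, $r(t) := (1+\epsilon t)^{-1/\kappa}$ and $U := r^\nu g^r$. We have $\dot r=-\epsilon r^{\kappa+1}/\kappa$, and $g^r$ is nonincreasing in $r$. Therefore
  \begin{equation*}
    \dot U_j \geq 3\nu r^{\nu-1}\dot r>-c_0c_\kappa r^{\nu+\kappa}.
  \end{equation*}
  At $t=0$, $V_j \leq 1<U_j$ for all $j$. Suppose that there is a first time at which $V_j=U_j$ for some $j$. Then $h_j^\nu \geq U_j \geq 2r^\nu$, so that $h_j \geq r$ and $0<j<n$. At this time, $\dot V_j \geq \dot U_j$, while by~\eqref{eq:gr},
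  \begin{equation*}
    \Delta V_j \leq \Delta U_j \leq -c_\kappa r^{\nu+\kappa}h_j^{-\kappa-2}.
  \end{equation*}
  The assumption then gives $\dot V_j \leq -c_0c_\kappa r^{\nu+\kappa}<\dot U_j$, a contradiction. Hence $V \leq U \leq 3(\epsilon t)^{-\nu/\kappa}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alg}} Let $\tau := \delta^{-\kappa}$. Below, the constants do not depend on $\delta$ or $Y_0$. We use the array $a^n_j=a(u_j)+e^{-n}$ and the particle system of Lemma~\ref{lem:trunc}~(ii). We take $n \geq 1/\delta$ so large that, for all $t$,
\begin{equation}\label{eq:y}
  \|y(t)\|_p \leq 2K, \qquad \|y(t)\|_\infty \leq 2K\delta^{\alpha-1}.
\end{equation}
For $0<j<n$, we have $h_j \geq 1/(2n)$, so $e^{-n}/B_j^2$ is bounded. Since $\alpha+\kappa \geq k$ and $\kappa \geq \ell$, the condition (P) gives
\begin{equation}\label{eq:coef}
  B_j \geq ch_j^{\alpha+\kappa}, \qquad \rho^n_j \leq Ch_j^{-\kappa-2}.
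\end{equation}
Let $j_0 := \lceil n\delta\rceil$, $j_1 := n-j_0$ and $J := \{j_0, \ldots, j_1\}$. Then $h_j \geq \delta/2$ on $J$, and the complement of $[u_{j_0},u_{j_1}]$ in $(0,1)$ has measure at most $4\delta$.

\sk
{\bf Step 1.} We bound $\zeta$. By~\eqref{eq:y} and H\"older's inequality, $|\zeta_j(t)| \leq 2K(u_j\wedge(1-u_j))^\alpha \leq 4Kh_j^\alpha$. By~\eqref{eq:zeta} and~\eqref{eq:H},
\begin{equation*}
  \dot\zeta_j \leq -\frac{|\Delta\zeta_j|}{\rho^n_j} \quad \text{if $\Delta\zeta_j<0$}, \qquad \dot\zeta_j \geq \frac12\min\left\{B_j,\frac{\Delta\zeta_j}{\rho^n_j}\right\} \quad \text{if $\Delta\zeta_j>0$}.
\end{equation*}
In view of~\eqref{eq:coef}, Lemma~\ref{lem:decay} applies to $\pm\zeta/(4K)$ with $\nu=\alpha$. Thus
\begin{equation}\label{eq:M}
  \forall t \geq \tau, \qquad |\zeta_j(t)| \leq M := C\delta^\alpha.
\end{equation}

\sk
{\bf Step 2.} We bound $y$ in $L^2$. For $t \geq \tau$, the vector $V := \zeta+M$ takes its values in $[0,2M]$. Using $\rho^n_j\dot\zeta_j \leq \Delta\zeta_j=n(y_{j+1}-y_j)$, a summation by parts and~\eqref{eq:y}, we get
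\begin{equation*}
  \begin{split}
    \frac{\dd}{\dd t}\frac{1}{2n}\sum_{j \in J}\rho^n_jV_j^2 & \leq \sum_{j \in J}V_j(y_{j+1}-y_j) = V_{j_1}y_{j_1+1}-V_{j_0}y_{j_0}-\int_{u_{j_0}}^{u_{j_1}}y^2\\
    & \leq C\delta^{2\alpha-1}-\|y\|_2^2.
  \end{split}
\end{equation*}
By~\eqref{eq:coef}, $n^{-1}\sum_{j \in J}\rho^n_jV_j^2 \leq CM^2\delta^{-\kappa-1} \leq C\tau\delta^{2\alpha-1}$. Since $\|y\|_2$ is nonincreasing, integrating over $[\tau,2\tau]$ shows that $\|y(t)\|_2 \leq C\delta^{\alpha-1/2}$ for all $t \geq 2\tau$.

\sk
{\bf Step 3.} We bound $\dot\zeta$ from below. By Lemma~\ref{lem:ps}~(iv), applied from the time $2\tau$, and by Step~2,
\begin{equation*}
  \forall t \geq 3\tau, \qquad \|\dot y(t)\|_2 \leq \tau^{-1}\|y(t)-y(2\tau)\|_2 \leq C\delta^{\alpha+\kappa-1/2}.
\end{equation*}
As $\dot y$ has zero integral, the Cauchy--Schwarz inequality gives $|\dot\zeta_j(t)| \leq Nh_j^{1/2}$ for $t \geq 3\tau$, with $N := C\delta^{\alpha+\kappa-1/2}$. Let now $V(t) := -\dot\zeta(3\tau+t)/N$. Differentiating~\eqref{eq:zeta}, we obtain $\dot V_j=H_j'(\Delta\zeta_j)\Delta V_j$. If $V_j>0$, then $\Delta\zeta_j<0$, so that $H_j'(\Delta\zeta_j) \geq 1/\rho^n_j \geq ch_j^{\kappa+2}$ by~\eqref{eq:H} and~\eqref{eq:coef}. Hence Lemma~\ref{lem:decay} applies with $\nu=1/2$ and gives $V_j(\tau) \leq C\delta^{1/2}$, that is,
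\begin{equation}\label{eq:dotzeta}
  \dot\zeta_j(4\tau) \geq -C\delta^{\alpha+\kappa}.
\end{equation}

\sk
{\bf Step 4.} We conclude at the time $4\tau$. By~\eqref{eq:H}, \eqref{eq:coef} and~\eqref{eq:dotzeta},
\begin{equation*}
  \Delta\zeta_j \geq \rho^n_j\dot\zeta_j \geq -C\delta^{\alpha+\kappa}h_j^{-\kappa-2}.
\end{equation*}
By~\eqref{eq:gr} with $r=\delta$, the sequence $\zeta-C_1\delta^\alpha g^\delta$ is therefore convex on $J$ for a suitable constant $C_1$. By~\eqref{eq:M}, it is bounded by $C\delta^\alpha$. The total variation of a convex or concave sequence is at most four times the maximum of its absolute value, and $g^\delta$ is concave. Consequently,
\begin{equation*}
  \int_{u_{j_0}}^{u_{j_1}}|y| = \sum_{j=j_0+1}^{j_1}|\zeta_j-\zeta_{j-1}| \leq C\delta^\alpha.
\end{equation*}
By~\eqref{eq:y}, the rest of $(0,1)$ contributes at most $8K\delta^\alpha$. Thus $\|y(4\tau)\|_1 \leq C\delta^\alpha$, and the result follows from Proposition~\ref{prop:conv} and Fatou's lemma. \qed

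\end{document}
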